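\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\good}{\mathbf{1}_{\mathcal{E}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}

\title{The Dependence on Dimension in the Combinatorial Complexity of Approximating Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
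\maketitle

\begin{abstract}
How many faces, counting all dimensions, must a polytope have in order to lie within Hausdorff distance $\eps$ of a given convex body of unit diameter in $\RE^d$? Arya, Arya, da Fonseca, and Mount proved that $d^{O(d^2)}/\eps^{(d-1)/2}$ faces suffice, and they asked whether the factor depending on $d$ can be lowered to $2^{O(d)}$. We show that the correct factor is $d^{(1/2+o(1))d}$. Specifically, $(Cd/\eps)^{(d-1)/2}$ faces suffice for every body and every $\eps<1$, while for every $\eps \le c/\log^3 d$ some body requires $(cd/(\eps\log^6 d))^{(d-1)/2}$ faces. Here $c$ and $C$ are absolute constants. The number of faces must be superexponential in $d$ even when $\eps$ is a small constant.

The upper bound comes from a Poisson sample whose density grows with the depth below the boundary. For the lower bound, we build a body from a random space of symmetric matrices and prove that a suitably chosen random face of any approximating polytope has high entropy.
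\end{abstract}

\section{Introduction} \label{s:intro}

Replacing a convex body by a nearby polytope is a basic step in many geometric computations, and the cost of the steps that follow often depends on the size of the polytope's entire face lattice. The \emph{combinatorial complexity} of a polytope is the number of its nonempty faces. Let $N(d,\eps)$ be the smallest number such that every convex body of unit diameter in $\RE^d$ is within Hausdorff distance $\eps$ of a convex polytope of combinatorial complexity at most $N(d,\eps)$. We study this quantity as a function of both parameters. Accordingly, $c$ and $C$ denote positive \emph{absolute} constants, whose values may change between occurrences.

The problem is well understood if only facets or only vertices are counted. For fixed $d$, Dudley~\cite{Dud74} and Bronshteyn and Ivanov~\cite{BrI76} obtained $O(1/\eps^{(d-1)/2})$ facets and vertices, respectively, and the Euclidean ball needs this many~\cite{Bro08}. Nasz\'odi, Nazarov, and Ryabogin~\cite{NNR20} proved that $2^{O(d)}/\eps^{(d-1)/2}$ vertices suffice under the stronger, affinely invariant requirement $(1-\eps)K\subseteq P\subseteq K$, where the centroid of $K$ is the origin (see also~\cite{AFM23}).

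Counting all faces is harder. B\"or\"oczky~\cite{Bor00} treated smooth bodies, for $\eps$ below a threshold that depends on the body. For arbitrary bodies in fixed dimension, Arya, da Fonseca, and Mount~\cite{AFM17} came within a polylogarithmic factor of $1/\eps^{(d-1)/2}$, and Arya, Arya, da Fonseca, and Mount~\cite{AAFM22} removed that factor. By their own accounting, their proof gives
\[
   N(d,\eps) ~\le~ d^{O(d^2)}/\eps^{(d-1)/2}
\]
for sufficiently small $\eps$. They asked whether $d^{O(d^2)}$ can be replaced by $2^{O(d)}$, and pointed out that this was open even for constant $\eps$. Lower bounds for faces of intermediate dimension are known for the ball (see~\cite{HSW26} and the references there), but the ball cannot give a negative answer. Ben-Tal and Nemirovski~\cite{BTN01} approximate it by a projection of a polytope with $O(d\log(1/\eps))$ facets, and such a projection has only $(1/\eps)^{O(d)}$ faces.

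We answer the question by determining $N(d,\eps)^{2/(d-1)}$ up to a factor polylogarithmic in $d$.

\begin{theorem} \label{thm:main}
There are absolute constants $c,C>0$ such that, for all $d\ge2$ and $0<\eps\le c/\log^3 d$,
\[
   \left(\frac{c\,d}{\eps\log^6 d}\right)^{\frac{d-1}{2}}
   ~\le~ N(d,\eps) ~\le~
   \left(\frac{C d}{\eps}\right)^{\frac{d-1}{2}}.
\]
In particular, $N(d,\eps)=d^{(1/2+o(1))d}/\eps^{(d-1)/2}$ as $d\to\infty$, uniformly over this range of $\eps$.
\end{theorem}

Each inequality is a case of a more general statement. The upper bound is affinely invariant and needs no smallness assumption on $\eps$.

\begin{theorem} \label{thm:upper}
Let $d\ge2$ and $0<\eps<1$, and let $K\subset\RE^d$ be a convex body whose centroid is the origin. There is a simplicial polytope $P$ with $(1-\eps)K\subseteq P\subseteq K$ whose combinatorial complexity is at most $(Cd/\eps)^{(d-1)/2}$.
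\end{theorem}

The lower bound makes no assumption on the position or the combinatorial type of the polytope, and it extends to constant $\eps$.

\begin{theorem} \label{thm:lower}
Let $d^{-1/3}\le\delta\le1/4$ and $0<\eps\le c\,\delta^3$. Then
\[
   N(d,\eps) ~\ge~ \left(\frac{c\,\delta^6\, d^{\,1-3\delta}}{\eps}\right)^{\frac{d-1}{2}}.
\]
\end{theorem}

Taking $\delta$ proportional to $\eps^{1/3}$ shows that, for every sufficiently small fixed $\eps$ and all large $d$, we have $N(d,\eps)\ge d^{(1/2-C\eps^{1/3})d}$. So the constant-$\eps$ form of the question in~\cite{AAFM22} also has a negative answer.

\subsection*{Overview of Methods}

The construction of~\cite{AAFM22} distributes Macbeath regions among layers near the boundary, with the regions of small volume placed deepest. Its analysis counts large regions using the volume of $K$ and small regions using the volume of the polar body. Our upper bound keeps both ideas in a continuous form. We sample points with a density that increases with the depth and becomes arbitrarily large as the relative depth approaches $\eps$. This forces the convex hull to approximate $K$. In place of witnesses and collectors, which are responsible for the factor $d^{O(d^2)}$, we use the integral formula for the expected number of facets that goes back to R\'enyi and Sulanke~\cite{ReS63}. We estimate the integral with the slicing theorem of Klartag and Lehec~\cite{KlL25} and the Blaschke--Santal\'o inequality. A closely related estimate is due to Brazitikos and Pafis~\cite[Theorem~4.6]{BrP26}: the hull of $n\ge2d$ samples from a log-concave distribution has at most $C^d d^{(d-3)/2}n$ facets in expectation. That result does not apply directly here, since our density is not log-concave and our bound must be independent of the sample size.

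For the lower bound we work with support functions. The basic hard instance is the convex function
\[
   f(z,x) ~=~ \tfrac12\ang{z,(\Id+Q(x))^{-1}z}, \qquad z\in\RE^k,~ x\in\RE^\ell,
\]
where $Q(x)$ is a symmetric matrix depending linearly on $x$. One should think of $k$ as $d/\log d$ and of $\ell$ as nearly $d$. Let $g$ be a piecewise linear convex approximation of $f$. For each $x$, a proximal map selects a random face $F$ of $g$, and the derivative of this map is an orthogonal projection $\Pi_F$ determined by $F$ alone. On average, $\Pi_F$ has to imitate the corresponding derivative for $f$, which is $(2\Id+Q(x))^{-1}$. Thus $F$ carries information about $x$.

To measure this information, we choose $Q$ so that its image is nearly orthogonal to every matrix of rank one. A Fourier argument then shows that, given any noisy estimate of $x$, knowing $F$ lets us produce a much better one, unless the error is already close to $1/\sqrt d$. Accumulating the gain over all noise levels shows that the entropy of $F$ is close to $(d/2)\log d$. Finally, we place many small copies of $f$ along a paraboloid.

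Section~\ref{s:prelim} collects the results that we quote. Theorem~\ref{thm:upper} is proved in Section~\ref{s:upper}. Section~\ref{s:local} analyzes a single copy of $f$, and Section~\ref{s:global} deduces Theorems~\ref{thm:lower} and~\ref{thm:main}. Section~\ref{s:conclusion} describes what remains open.

\section{Geometric Preliminaries} \label{s:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $B_0$ for the unit ball of the space under discussion. Volume is denoted by $\vol$, and volume within a hyperplane by $\area$. Integrals over the sphere $\Sph^{d-1}$ are taken with respect to unnormalized surface measure. The operator and Hilbert--Schmidt (Frobenius) norms of a matrix are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$. Logarithms are natural.

\subsection{Polarity and Macbeath Regions}

Let $K\subset\RE^d$ be a convex body with the origin in its interior. Its support function is $h_K(u)=\max_{x\in K}\ang{u,x}$, its gauge is $\|x\|_K=\min\{r\ge0: x\in rK\}$, and its polar is $K^*=\{u:h_K(u)\le1\}$. Integration in polar coordinates gives
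\begin{equation} \label{eq:polar}
   \int_{\Sph^{d-1}}h_K(u)^{-d}\,du ~=~ d\,\vol(K^*).
\end{equation}
The \emph{Macbeath region} of an interior point $x$ is $M(x)=K\cap(2x-K)$.

\begin{lemma} \label{lem:santalo}
If the centroid of $K$ is the origin, then $\vol(K)\vol(K^*)\le C^d/d!$. For every interior point $x$ of $K$, we have $\vol(M(x))\vol((K-x)^*)\le C^d/d!$.
\end{lemma}

\begin{proof}
By the Blaschke--Santal\'o inequality (see~\cite{Sch14}), the first product is at most $\vol(B_0)^2\le C^d/d!$. For the second, apply the first to the symmetric body $M(x)-x$, whose polar contains $(K-x)^*$.
\end{proof}

\subsection{Random Polytopes and Information}

For $u\in\Sph^{d-1}$ and real $t$, let $H(u,t)=\{x:\ang{u,x}=t\}$ and $H^+(u,t)=\{x:\ang{u,x}>t\}$. The next lemma is the combination of the Slivnyak--Mecke and affine Blaschke--Petkantschin formulas~\cite[Corollary~3.2.3 and Theorem~7.2.7]{ScW08}.

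\begin{lemma} \label{lem:facet-formula}
Consider a Poisson process in $\RE^d$ with integrable intensity $\rho$, and let $\mu(u,t)=\int_{H^+(u,t)}\rho$. Let $\mathcal H\subseteq\Sph^{d-1}\times(0,\infty)$ be measurable. The expected number of $d$-element subsets of the process that span a hyperplane $H(u,t)$, with $(u,t)\in\mathcal H$ and with no point of the process in $H^+(u,t)$, equals
\[
   \frac1d\iint_{\mathcal H}e^{-\mu(u,t)}\int_{H(u,t)^d}\area(\conv\{x_1,\dots,x_d\})\prod_{i=1}^d\rho(x_i)\,dx_i~dt\,du.
\]
\end{lemma}

We need the slicing theorem in its form for log-concave densities, as stated in the introduction of~\cite{KlL25}.

\begin{lemma}[Klartag and Lehec] \label{lem:slicing}
If a random vector $V\in\RE^n$ has mean zero and a log-concave density $\varphi$, then $\varphi(0)\sqrt{\det\Cov(V)}\le C^n$.
\end{lemma}

Finally, let $I(\cdot\,;\cdot)$ denote mutual information, and let $\mmse(X\mid U)=\E\|X-\E[X\mid U]\|^2$ be the least mean squared error with which $X$ can be estimated from $U$. The following identity is proved in~\cite{GSV05} without the variable $U$, and the stated form follows by conditioning on $U$.

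\begin{lemma}[Guo, Shamai, and Verd\'u] \label{lem:immse}
Let $X$ be a bounded random vector and $U$ a random variable. Let $Y_s=X+G/\sqrt s$, where $G$ is a standard Gaussian vector independent of $(X,U)$. Then, for every $s_0>0$,
\[
   I(X;Y_{s_0}\mid U) ~=~ \frac12\int_0^{s_0}\mmse(X\mid Y_s,U)\,ds.
\]
\end{lemma}

\section{Sampling by Depth} \label{s:upper}

In this section we prove Theorem~\ref{thm:upper}. Our sampling density will be a negative power of a convex function. We begin by bounding the inner integral of Lemma~\ref{lem:facet-formula} for such densities.

\subsection{Volumes of Random Simplices}

The densities in question define convex measures in the sense of Borell~\cite{Bor75}. We use a random dilation to reduce them to the log-concave case.

\begin{lemma} \label{lem:simplex}
Let $L\subset\RE^n$ be a convex body, and let $\omega$ be a continuous convex function on $L$ with minimum $\omega_0>0$. Put $q=2n+2$ and $Z=\int_L\omega^{-q}$. If $X_0,\dots,X_n$ are independent with density $\omega^{-q}/Z$ on $L$, then
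\[
   \E\vol(\conv\{X_0,\dots,X_n\}) ~\le~ C^n n^{-n/2}\,\omega_0^q\,Z.
\]
\end{lemma}

\begin{proof}
Let $Z'=\int_L\omega^{1-q}$ and $\bar\omega=\E\,\omega(X_0)=Z'/Z$. Shrinking $L$ by a factor $\lambda\in(0,1]$ about a minimizer of $\omega$ and using convexity, we get
\[
   Z' ~\ge~ \lambda^n\int_L(\lambda\omega+(1-\lambda)\omega_0)^{1-q},
\]
with equality at $\lambda=1$. Hence the derivative of the right side at $\lambda=1$ is nonnegative. This says that $n\bar\omega\ge(q-1)(\bar\omega-\omega_0)$, and so $\bar\omega\le2\omega_0$.

Translate $L$ so that $\E X_0=0$. The origin is then interior to $L$, and $\omega(0)\le\bar\omega$ by Jensen's inequality. Let $(\Theta,X')$ have density $\theta^{2n}e^{-\theta\omega(x)}/((2n)!\,Z')$ on $(0,\infty)\times L$, and set $V=\Theta X'$. The density of $V$ is
\[
   \varphi(v) ~=~ \frac1{(2n)!\,Z'}\int_{\{\theta>0\,:\,v/\theta\in L\}}\theta^{n}e^{-\theta\omega(v/\theta)}\,d\theta.
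\]
The function $\theta\omega(v/\theta)$ is jointly convex on the cone over $L$, so $\varphi$ is log-concave by Pr\'ekopa's theorem. Moreover,
\[
   \varphi(0) ~=~ \frac{n!}{(2n)!\,Z'\,\omega(0)^{n+1}} ~\ge~ \frac1{(2n)^n\,\bar\omega^{n+2}Z}.
\]
If $\phi$ is continuous and positively homogeneous of degree one, then integrating out $\theta$ gives $\E\phi(V)=\frac{2n+1}{\bar\omega}\E\phi(X_0)$. In particular, $\E V=0$. Let $V_1,\dots,V_n$ be independent copies of $V$. Applying the same identity to each column in turn, followed by the Cauchy--Schwarz inequality and Lemma~\ref{lem:slicing}, we obtain
\begin{align*}
   \E|\det(X_1,\dots,X_n)|
   &~=~ \left(\frac{\bar\omega}{2n+1}\right)^n\E|\det(V_1,\dots,V_n)| \\
   &~\le~ \left(\frac{\bar\omega}{2n+1}\right)^n\sqrt{n!\det\Cov(V)}
   ~\le~ C^n\sqrt{n!}\;\bar\omega^qZ.
\end{align*}
The volume of a simplex is at most the sum of the volumes of the $n+1$ simplices obtained by replacing one vertex with the origin. Multiplying the last bound by $(n+1)/n!$ and using $\bar\omega\le2\omega_0$ proves the lemma.
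\end{proof}

\subsection{The Construction}

Let $K$ have its centroid at the origin. We may assume that $\eps\le1/2$, since the polytope for $\eps=1/2$ serves for all larger values. For a parameter $0<\tau<1/2$ and $x\in K$, define
\[
   \omega(x)=\max\left(\tau,\ \frac{\|x\|_K-(1-\eps)}{\eps}\right), \qquad
   \rho(x)=\frac{\rho_0}{\omega(x)^{2d}}, \qquad\text{where}\quad
   \rho_0=\frac{1}{\eps^{(d+1)/2}\vol(K)}.
\]
The function $\omega$ is convex and takes values in $[\tau,1]$. Set $\rho=0$ outside $K$, and let $P$ be the convex hull of a Poisson process with intensity $\rho$. The parameter $\tau$ serves only to keep the sample finite.

\begin{lemma} \label{lem:contains}
For fixed $K$ and $\eps$, the probability that $(1-\eps)K\subseteq P$ tends to $1$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Choose $r>0$ with $rB_0\subseteq K$, and put $\gamma=\eps\tau r/2$. The body $K_\tau=(1-\eps+\eps\tau)K$ contains $(1-\eps)K+2\gamma B_0$, and $\rho=\rho_0\tau^{-2d}$ on $K_\tau$. Consider a grid of cubes of diameter $\gamma$. With implied constants depending on $K$ and $\eps$, there are $O(\tau^{-d})$ cubes inside $K_\tau$, and each is empty with probability $\exp(-\Omega(\tau^{-d}))$. So with probability tending to $1$, none of them is empty. Suppose that this happens. Given a unit vector $u$, let $x$ maximize $\ang{u,\cdot}$ over $(1-\eps)K$. A cube containing $x+\gamma u$ lies inside $K_\tau$, and all its points $y$ satisfy $\ang{u,y}\ge\ang{u,x}$. Hence $h_P(u)\ge(1-\eps)h_K(u)$.
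\end{proof}

Let $\mathcal H$ be the set of pairs $(u,t)$ with $(1-\eps)h_K(u)\le t<h_K(u)$. Each pair defines a cap $K\cap H^+(u,t)$. We denote the width of this cap, its mass, and the mass of its base by
\[
   s=h_K(u)-t, \qquad \mu=\int_{H^+(u,t)}\rho, \qquad m=\int_{H(u,t)}\rho.
\]
Note that $m=-\partial\mu/\partial t$. Let $\Xi$ be the number of subsets counted in Lemma~\ref{lem:facet-formula} for this choice of $\mathcal H$. Almost surely, if $(1-\eps)K\subseteq P$, then $P$ is simplicial and has $\Xi$ facets.

\begin{lemma} \label{lem:integral}
We have $\displaystyle \E\,\Xi\le\frac{C^dd^{d/2}}{\rho_0}\iint_{\mathcal H}\frac{e^{-\mu}\mu^d\,m}{s^d}\,dt\,du$.
\end{lemma}

\begin{proof}
Fix $(u,t)\in\mathcal H$, and let $\omega_0\le1$ be the minimum of $\omega$ on the base $L=K\cap H(u,t)$. Apply Lemma~\ref{lem:simplex} with $n=d-1$, $q=2d$, and $Z=m/\rho_0$. It shows that the inner integral in Lemma~\ref{lem:facet-formula} is at most $C^dd^{-d/2}\omega_0^{2d}m^{d+1}/\rho_0$. It therefore suffices to prove that $\omega_0m\le Cd\mu/s$.

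Let $a\in K$ satisfy $\ang{u,a}=h_K(u)$. For $x\in L$ and $0\le\lambda\le\omega_0/(2d)$, we have
\[
   \omega((1-\lambda)x+\lambda a) ~\le~ \omega(x)+\lambda ~\le~ \left(1+\frac1{2d}\right)\omega(x),
\]
and thus $\rho((1-\lambda)x+\lambda a)\ge\rho(x)/e$. Integrating over this portion of the cone $\conv(L\cup\{a\})$ gives
\[
   \mu ~\ge~ \frac{sm}{e}\int_0^{\omega_0/(2d)}(1-\lambda)^{d-1}\,d\lambda ~\ge~ \frac{sm\,\omega_0}{4ed}. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:few-facets}
For every $\tau$, we have $\E\,\Xi\le C^dd^{d/2}/\eps^{(d-1)/2}$.
\end{lemma}

\begin{proof}
Call a cap \emph{wide} if $s\ge\eps h_K(u)/2$ and \emph{narrow} otherwise. We show that each kind contributes at most $C^d\rho_0/\eps^{(d-1)/2}$ to the integral in Lemma~\ref{lem:integral}.

For each $u$, we have $\int e^{-\mu}\mu^dm\,dt\le\int_0^\infty e^{-\mu}\mu^d\,d\mu=d!$. By~\eqref{eq:polar} and Lemma~\ref{lem:santalo}, the wide caps contribute at most
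\[
   d!\left(\frac2\eps\right)^d d\,\vol(K^*) ~\le~ \frac{C^d}{\eps^d\vol(K)} ~=~ \frac{C^d\rho_0}{\eps^{(d-1)/2}}.
\]

Now consider a narrow cap. Let $v$ be its volume, and write $a(r)=\area(K\cap H(u,r))$. On the cap and its base we have $\|x\|_K\ge1-\eps/2$, and hence $\rho\le4^d\rho_0$. Since $e^{-\mu}\mu^{d-1}\le d!$, it follows that
\begin{equation} \label{eq:narrow}
   e^{-\mu}\mu^dm ~\le~ d!\,\mu m ~\le~ d!\,16^d\rho_0^2\,v\,a(t).
\end{equation}
The volume of $M(x)$ is the measure of the set of $y$ with $x\pm y\in K$. Write $y=y'+ru$ with $y'\perp u$, and change variables from $(x,y')$ to $(x+y',x-y')$. This yields
\[
   \int_{K\cap H(u,t)}\vol(M(x))\,dx ~=~ 2^{-(d-1)}\int_{-\infty}^{\infty}a(t+r)\,a(t-r)\,dr.
\]
Because $s\le t/3$, scaling the base about the origin shows that $a(t-r)\ge2^{-(d-1)}a(t)$ for $0\le r\le s$. So the right side is at least $4^{-d}v\,a(t)$. We substitute this into~\eqref{eq:narrow} and observe that $s=h_{K-x}(u)$ for $x\in H(u,t)$. By Fubini's theorem, the narrow caps contribute at most
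\[
   d!\,64^d\rho_0^2\int_{K\setminus(1-\eps)K}\vol(M(x))\int_{\Sph^{d-1}}h_{K-x}(u)^{-d}\,du\,dx.
\]
The outer domain has volume at most $d\eps\vol(K)$. By~\eqref{eq:polar} and Lemma~\ref{lem:santalo}, the expression is at most $C^d\rho_0^2\,\eps\vol(K)=C^d\rho_0/\eps^{(d-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\tau$ so that the probability in Lemma~\ref{lem:contains} exceeds $1/2$. By Markov's inequality, some outcome is a simplicial polytope $P$ with $(1-\eps)K\subseteq P\subseteq K$ and at most $2\,\E\,\Xi$ facets. Its combinatorial complexity is at most $2^d$ times its number of facets. Lemma~\ref{lem:few-facets} now gives the stated bound, after adjusting $C$.
\end{proof}

Among simplicial polytopes, Theorem~\ref{thm:upper} is optimal up to the value of $C$, by a familiar area argument. If $(1-\eps)B_0\subseteq P\subseteq B_0$ with $\eps\le1/2$, then each facet has diameter at most $\sqrt{8\eps}$. A simplex of this diameter has area at most $(8\eps)^{(d-1)/2}/(d-1)!$, whereas the surface area of $P$ is at least $c^dd^{-d/2}$. This argument is of no use for general polytopes, which are the subject of the next two sections.

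\section{Entropy of a Random Face} \label{s:local}

Throughout this section, $k$ and $\ell$ are integers with $2\le k\le\ell\le k^2/2$. We construct a convex function on $\RE^k\times\RE^\ell$ all of whose piecewise linear convex approximations have many faces.

\subsection{Matrices Far from Rank One}

The first lemma is a standard estimate for random subspaces. Its complex analogue is known as the existence of highly entangled subspaces~\cite{HLW06}.

\begin{lemma} \label{lem:matrices}
Let $\kappa=k^2/(400\,\ell)$. There is a linear map $Q$ from $\RE^\ell$ to the symmetric $k\times k$ matrices such that $\|Q(x)\|_\op\le\|x\|$ and $\|Q(x)\|_\HS^2=\kappa\|x\|^2$ for all $x$.
\end{lemma}

\begin{proof}
The space of symmetric matrices has dimension at least $k^2/2$. Let $U$ be a uniformly random linear isometry from $\RE^\ell$ into this space with its Hilbert--Schmidt norm, and put $\beta=5\sqrt\ell/k$. For unit vectors $x$ and $v$, the number $\ang{v,U(x)v}$ is the inner product of a uniformly random unit vector with the unit vector $vv^\top$. Its absolute value therefore exceeds $\beta$ with probability at most $2e^{-k^2\beta^2/4}=2e^{-25\ell/4}$. Take a $\frac12$-net of $\Sph^{\ell-1}$ with at most $5^\ell$ points and a $\frac14$-net of $\Sph^{k-1}$ with at most $9^k$ points. Since $2\cdot45^\ell e^{-25\ell/4}<1$, some $U$ satisfies $|\ang{v,U(x)v}|\le\beta$ for all pairs of net points. Passing from each net to its sphere costs a factor of $2$, so $\|U(x)\|_\op\le4\beta\|x\|$ for all $x$. Set $Q=U/(4\beta)$.
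\end{proof}

Fix such a map $Q$. For any real $k\times k$ matrix $M$, define $T(M)\in\RE^\ell$ by $\ang{T(M),x}=\tr(Q(x)M)$. The bound on the operator norm gives
\begin{equation} \label{eq:rank-one}
   \|T(ab^\top)\| ~\le~ \|a\|\,\|b\| \qquad\text{for all } a,b\in\RE^k.
\end{equation}
Let $A(x)=\Id+Q(x)$. For $\|x\|\le1/2$, the eigenvalues of $A(x)$ lie in $[1/2,3/2]$, and we define
\[
   R(x)=(\Id+A(x))^{-1} \qquad\text{and}\qquad S(x)=T(R(x)).
\]
The next lemma shows that $x$ can be recovered stably from $S(x)$.

\begin{lemma} \label{lem:recover}
If $\|x\|,\|y\|\le1/2$, then $\|R(x)\|_\op\le1$, $\|R(x)-R(y)\|_\op\le\|x-y\|$, and $\|S(x)-S(y)\|\ge(\kappa/7)\|x-y\|$.
\end{lemma}

\begin{proof}
The eigenvalues of $R(x)$ and $R(y)$ lie in $[2/5,2/3]$, and $R(y)-R(x)=R(y)Q(x-y)R(x)$. This gives the first two claims. The third follows from
\[
   \ang{S(y)-S(x),x-y} ~=~ \|R(y)^{1/2}Q(x-y)R(x)^{1/2}\|_\HS^2 ~\ge~ \frac4{25}\,\kappa\|x-y\|^2. \qedhere
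\]
\end{proof}

On a general matrix, $T$ may increase the Hilbert--Schmidt norm by a factor of $\sqrt\kappa$. On the Jacobian matrix $Dv$ of a vector field, however, it behaves in the mean as it does on matrices of rank one. The argument is the Fourier proof, due to Van Hove~\cite{VH47}, that rank-one convex quadratic forms are quasiconvex, combined with a cutoff. Let $\nu$ and $\nu'$ be the probability measures on the unit ball of $\RE^k$ with densities proportional to $(1-\|p\|^2)^2$ and $\|p\|^2$, respectively.

\begin{lemma} \label{lem:fourier}
For every Lipschitz map $v:\RE^k\to\RE^k$ and every constant $k\times k$ matrix $R$,
\[
   \int\|T(Dv\,R)\|^2\,d\nu ~\le~ C\|R\|_\op^2\left(\int\|Dv\|_\HS^2\,d\nu+k^2\int\|v\|^2\,d\nu'\right).
\]
\end{lemma}

\begin{proof}
We may assume that $\|R\|_\op=1$. Let $\chi(p)=\max(0,1-\|p\|^2)$ and $u=\chi v$, and let $\|\cdot\|_2$ denote the $L^2$ norm for Lebesgue measure, with matrices measured in the Hilbert--Schmidt norm. The Fourier transform of $Du$ is the rank-one matrix $i\,\hat u(\xi)\xi^\top$. Applying~\eqref{eq:rank-one} to the real and imaginary parts of $\hat u(\xi)$ and using Plancherel's theorem, we obtain $\|T(Du\,R)\|_2\le\|Du\|_2$. Since $\chi Dv=Du-v\nabla\chi^\top$, another use of~\eqref{eq:rank-one} gives
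\[
   \|\chi\,T(Dv\,R)\|_2 ~\le~ \|Du\|_2+\|v\nabla\chi^\top\|_2 ~\le~ \|\chi Dv\|_2+2\|v\nabla\chi^\top\|_2.
\]
Square this inequality and divide by $\int\chi^2$. The densities of $\nu$ and $\nu'$ are proportional to $\chi^2$ and $\|\nabla\chi\|^2$, and a computation in polar coordinates gives $\int\|\nabla\chi\|^2/\int\chi^2=k(k+4)/2$.
\end{proof}

\subsection{Selecting a Face}

Define
\begin{equation} \label{eq:f}
   f(z,x) ~=~ \max_{\|m\|\le4}\left(\ang{z,m}-\tfrac12\ang{m,A(x)m}\right), \qquad (z,x)\in\RE^k\times\RE^\ell.
\end{equation}
This is a maximum of affine functions of $(z,x)$. On the set $\Omega=\{(z,x):\|z\|\le2,\ \|x\|\le1/2\}$, the maximum is attained at $m=A(x)^{-1}z$, so that $f(z,x)=\frac12\ang{z,A(x)^{-1}z}$.

A \emph{polyhedral function} is a finite maximum $g(z,x)=\max_i(\ang{a_i,z}+\ang{b_i,x}+\gamma_i)$. Its \emph{active set} at a point is the set of indices that attain the maximum there. In our application, active sets will be the vertex sets of faces. The goal of this section is the following lemma.

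\begin{lemma} \label{lem:local}
There is an absolute constant $0<c_0<1/16$ such that the following holds. Let $0<\eta\le1$ and $\alpha=c_0\eta(k/\ell)^2$. If $g$ is a polyhedral function with $|g-f|\le\alpha$ on $\Omega$, then the number of different active sets of $g$ at points of $\Omega$ is at least
\[
   c^\ell\left(\frac{k^3}{\ell^2}\right)^{(1-\eta)\ell/2}.
\]
\end{lemma}

Fix such a function $g$. Lemma~\ref{lem:prox} below associates an active set with each $x$ and each value of an auxiliary parameter $p$. Lemmas~\ref{lem:stable} and~\ref{lem:estimate} then show that this active set helps to estimate $x$.

For $p\in\RE^k$ and $\|x\|\le1/2$, consider the strongly convex function of $w\in\RE^k$ given by
\[
   J(p,x,w) ~=~ g(A(x)p-w,\,x)-\tfrac12\ang{p,A(x)p}+\ang{p,w}+\tfrac12\|w\|^2.
\]
Let $w(p,x)$ be its minimizer and $\psi(p,x)$ its minimum, both of which are continuous. Up to a change of variables, these are Moreau's proximal map and envelope~\cite{Mor65} for $g(\cdot,x)$. Let $F(p,x)$ be the active set of $g$ at the point $(A(x)p-w(p,x),\,x)$. For an index set $F$, let $\Pi_F$ be the orthogonal projection of $\RE^k$ onto the span $L_F$ of $\{a_i-a_j:i,j\in F\}$.

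\begin{lemma} \label{lem:prox}
The following properties hold for $\|x\|\le1/2$.
\begin{enumerate}
\item[(a)] If $\|p\|\le1$, then $|\psi(p,x)|\le\alpha$, $\|w(p,x)\|^2\le4\alpha$, and $F(p,x)$ is the active set of a point of $\Omega$.

\item[(b)] The map $w(\cdot,x)$ is Lipschitz, and for almost every $p$,
\[
   D_pw(p,x) ~=~ \Pi_{F(p,x)}\,(\Id+A(x))-\Id.
\]
In particular, $\|D_pw\|_\HS^2\le Ck$.

\item[(c)] The function $\psi(p,\cdot)$ is convex, and whenever $\|x\pm y\|\le1/2$,
\[
   \sum_{\pm}\|w(p,x\pm y)-w(p,x)\|^2 ~\le~ 4\sum_{\pm}\big(\psi(p,x\pm y)-\psi(p,x)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\|w\|\le1/2$. Then $(A(x)p-w,x)\in\Omega$, and substituting the formula for $f$ on $\Omega$ gives
\[
   \left|J(p,x,w)-\tfrac12\ang{w,(\Id+A(x)^{-1})w}\right| ~\le~ \alpha.
\]
Thus $J(p,x,0)\le\alpha$ and $J(p,x,w)\ge\frac12\|w\|^2-\alpha$. As $\alpha<1/16$, the latter exceeds $\alpha$ when $\|w\|=1/2$. By convexity, the minimizer satisfies $\|w\|<1/2$, and the three claims follow.

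For (b), fix $x$ and put $m=p+w(p,x)$ and $z=A(x)p-w(p,x)$, so that $m+z=(\Id+A(x))p$. The optimality condition states that $m$ is a subgradient of $g(\cdot,x)$ at $z$, that is, $m\in\conv\{a_i:i\in F(p,x)\}$. Let $m'$ and $z'$ correspond to another point $p'$. Monotonicity of subgradients gives $\ang{m-m',z-z'}\ge0$, and hence $\|m-m'\|\le\|(\Id+A(x))(p-p')\|$. So $m$ and $w$ are Lipschitz in $p$. If $F(p,x)=F(p',x)=F$, then $m-m'\in L_F$. Also $z-z'\perp L_F$, because the affine functions indexed by $F$ agree with one another at both $(z,x)$ and $(z',x)$. Therefore
\[
   m-m' ~=~ \Pi_F(\Id+A(x))(p-p').
\]
Two Lipschitz maps that coincide on a measurable set have the same derivative almost everywhere on that set. Applying this to each of the finitely many sets $\{p:F(p,x)=F\}$ proves (b).

For (c), fix $p$ and drop it from the notation. Since $A(x)$ is affine in $x$, the function $J-\frac12\|w\|^2$ is jointly convex in $(x,w)$. Hence $\psi$ is convex, and evaluating $J$ at the midpoint of $(x,w(x))$ and $(x\pm y,w(x\pm y))$ gives
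\[
   \psi(x\pm y/2) ~\le~ \tfrac12\psi(x)+\tfrac12\psi(x\pm y)-\tfrac18\|w(x\pm y)-w(x)\|^2.
\]
Add these two inequalities and use $\psi(x+y/2)+\psi(x-y/2)\ge2\psi(x)$.
\end{proof}

\subsection{What a Face Reveals}

Let $X$ be uniform in the ball $\frac18B_0$ of $\RE^\ell$, and let $G$ be an independent standard Gaussian vector in $\RE^\ell$. Put
\[
   t_0 ~=~ \ell/k^{3/2} ~\ge~ 1/\sqrt\ell.
\]
If $t_0>1/16$, then Lemma~\ref{lem:local} holds trivially for $c\le1/16$, so assume that $t_0\le1/16$. For a noise level $t\in[t_0,1/16]$, let $Y=X+tG/\sqrt\ell$. Let $\mathcal E$ be the event that $\|G\|\le2\sqrt\ell$. On this event, $\|Y-X\|\le2t$ and $\|Y\|\le1/4$. By Chebyshev's inequality for $\|G\|^2$, it fails with probability at most $1/\ell\le t_0^2$.

We first show that $w$ changes slowly with $x$. The reason is that $\psi(p,\cdot)$ is both convex and uniformly small.

\begin{lemma} \label{lem:stable}
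For every fixed $p$ with $\|p\|\le1$, we have $\E\big[\good\|w(p,Y)-w(p,X)\|^2\big]\le C\alpha t^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prox}(c) and the symmetry of $G$, the expectation is at most $4\,\E[\good(\psi(p,Y)-\psi(p,X))]$. Let $\bar\psi(r)$ be the average of $\psi(p,ru)$ over $u\in\Sph^{\ell-1}$. This function is convex and bounded by $\alpha$ in absolute value on $[-1/2,1/2]$, so it is $8\alpha$-Lipschitz on $[0,1/4]$. Rotating $X$ and $G$ together preserves both their joint law and the event $\mathcal E$. Hence
\[
   \E\big[\good(\psi(p,Y)-\psi(p,X))\big] ~=~ \E\big[\good(\bar\psi(\|Y\|)-\bar\psi(\|X\|))\big] ~\le~ 8\alpha\,\E\big|\,\|Y\|-\|X\|\,\big|.
\]
Finally, using $\E\|X\|^{-1}=8\ell/(\ell-1)\le16$ and $t\ge1/\sqrt\ell$, we have
\[
   \E\big|\,\|Y\|-\|X\|\,\big| ~\le~ \E\,\frac{2|\ang{X,Y-X}|+\|Y-X\|^2}{\|X\|} ~\le~ \frac{2t}{\sqrt\ell}+16t^2 ~\le~ 18t^2. \qedhere
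\]
\end{proof}

Now let $p$ be random with law $\nu$, independent of $(X,G)$. Our random face is $F=F(p,X)$. The observation $Y$ estimates $X$ with mean squared error $t^2$, and the next lemma shows how much better one can do with the help of $F$.

\begin{lemma} \label{lem:estimate}
If $c_0$ is a sufficiently small absolute constant, then for all $t\in[t_0,1/16]$,
\[
   \mmse(X\mid Y,p,F) ~\le~ Ct_0^2+\eta t^2.
\]
\end{lemma}

\begin{proof}
For $\|x\|\le1/2$, define
\[
   W(p,x) ~=~ T(\Pi_{F(p,x)})-S(x).
\]
Write $w_x=w(\cdot,x)$. By Lemma~\ref{lem:prox}(b), we have $W(\cdot,x)=T(Dw_x\,R(x))$ almost everywhere. So for fixed $x,y\in\frac12B_0$,
\[
   W(\cdot,x)-W(\cdot,y) ~=~ T\big(D(w_x-w_y)\,R(x)\big)+T\big(Dw_y\,(R(x)-R(y))\big)
\]
almost everywhere. We apply Lemma~\ref{lem:fourier} to each term. Together with Lemmas~\ref{lem:recover} and~\ref{lem:prox}(a,b), this gives
\[
   \int\|W(\cdot,x)-W(\cdot,y)\|^2\,d\nu ~\le~ C\left(k+k^2\int\|w_x-w_y\|^2\,d\nu'+\|x-y\|^2(k+k^2\alpha)\right).
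\]
Substitute $(x,y)=(X,Y)$ and take expectations on the event $\mathcal E$. Since Lemma~\ref{lem:stable} holds at every point of the support of $\nu'$, we obtain
\begin{equation} \label{eq:W}
   \E\big[\good\|W(p,X)-W(p,Y)\|^2\big] ~\le~ C(k+k^2\alpha t^2).
\end{equation}

By Lemma~\ref{lem:recover} and Kirszbraun's extension theorem, followed by projection onto the ball, there is a $(7/\kappa)$-Lipschitz map $\Gamma:\RE^\ell\to\frac18B_0$ with $\Gamma(S(x))=x$ for all $x\in\frac18B_0$. Thus
\[
   X ~=~ \Gamma\big(T(\Pi_F)-W(p,X)\big).
\]
We estimate $X$ by replacing its occurrence on the right with $Y$. That is, we let $\widehat X=\Gamma(T(\Pi_F)-W(p,Y))$ if $\|Y\|\le1/4$, and $\widehat X=0$ otherwise. Because $g$ is fixed, $\widehat X$ is a function of $(Y,p,F)$ alone. We always have $\|\widehat X-X\|\le1$, so~\eqref{eq:W} yields
\[
   \E\|\widehat X-X\|^2 ~\le~ \frac{C(k+k^2\alpha t^2)}{\kappa^2}+t_0^2
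   ~\le~ C\,\frac{\ell^2}{k^3}+C\alpha\,\frac{\ell^2}{k^2}\,t^2 ~=~ Ct_0^2+Cc_0\eta t^2.
\]
The constants denoted by $C$ do not depend on $c_0$, so we may choose $c_0$ with $Cc_0\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $N$ be the number of active sets of $g$ on $\Omega$. By Lemma~\ref{lem:prox}(a), $F$ takes at most $N$ values. Let $Y_s=X+G/\sqrt s$, which corresponds to the noise level $t=\sqrt{\ell/s}$, and put $s_0=\ell/t_0^2$. For $s\le256\ell$ we use the trivial bound $\mmse(X\mid Y_s,p,F)\le1/64$, and for $256\ell\le s\le s_0$ we use Lemma~\ref{lem:estimate}. By Lemma~\ref{lem:immse},
\[
   I(X;Y_{s_0}\mid p,F) ~\le~ 2\ell+\frac12\int_{256\ell}^{s_0}\left(Ct_0^2+\frac{\eta\ell}s\right)ds ~\le~ \eta\ell\log\frac1{t_0}+C\ell.
\]
On the other hand, the differential entropy of $Y_{s_0}$ is at least that of $X$, and the ball $\frac18B_0$ contains a cube of side $1/(4\sqrt\ell)$. Subtracting the entropy of the noise gives
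\[
   I(X;Y_{s_0}) ~\ge~ \ell\log\frac1{4\sqrt\ell}-\frac\ell2\log\frac{2\pi e\,t_0^2}{\ell} ~\ge~ \ell\log\frac1{t_0}-C\ell.
\]
Since $p$ is independent of $X$, the chain rule shows that
\[
   I(X;Y_{s_0}) ~\le~ I(X;F\mid p)+I(X;Y_{s_0}\mid p,F) ~\le~ \log N+I(X;Y_{s_0}\mid p,F).
\]
Combining the three inequalities, we get $\log N\ge(1-\eta)\ell\log(1/t_0)-C\ell$. As $t_0^{-2}=k^3/\ell^2$, this is the required bound.
\end{proof}

\section{Bodies That Require Many Faces} \label{s:global}

It remains to turn Lemma~\ref{lem:local} into a statement about convex bodies with the right dependence on $\eps$. We do this by placing copies of $f$, of size roughly $\sqrt{\eps/\alpha}$, in the support function of one body.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=d-1$, $k=\lceil\delta n\rceil$, and $\ell=n-k$. The hypotheses imply that $d\ge64$ and $\delta^2n\ge2$. It follows that $k\le2\delta n$ and $2\le k\le\ell\le k^2/2$. Let $f$ be as in~\eqref{eq:f}, and take $\eta=\delta$ in Lemma~\ref{lem:local}. Then $\alpha\ge c_0\delta^3$. Since $k^3/\ell^2\ge\delta^3n$ and $(1-3\delta)n\le(1-\delta)\ell\le n$, the bound in that lemma is at least
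\begin{equation} \label{eq:per-copy}
   \left(c\,\delta^3d^{\,1-3\delta}\right)^{n/2}.
\end{equation}
For $v\in\RE^n$ we can write
\[
   f(v)=\max_{\|m\|\le4}\left(\ang{\sigma(m),v}-\tfrac12\|m\|^2\right), \qquad\text{where}\quad \sigma(m)=\left(m,\,-\tfrac12T(mm^\top)\right).
\]
By~\eqref{eq:rank-one}, $\|\sigma(m)\|\le9$. So $f$ is $9$-Lipschitz, and $0\le f(v)\le9\|v\|$.

Let $\tau=\sqrt{300\eps/\alpha}$, which is at most $1$ if the constant in the theorem is small enough. Let $\{y_i\}$ be a maximal set of points in the unit ball of $\RE^n$ with pairwise distances at least $30\tau$. By comparing volumes, the number of these points is at least
\begin{equation} \label{eq:copies}
   (30\tau)^{-n} ~\ge~ (c\,\delta^3/\eps)^{n/2}.
\end{equation}
For $y\in\RE^n$, put $v_i=(y-y_i)/\tau$ and define
\[
   f_i(y) ~=~ \ang{y_i,y}-\tfrac12\|y_i\|^2+\tau^2f(v_i) ~=~ \tfrac12\|y\|^2+\tau^2\left(f(v_i)-\tfrac12\|v_i\|^2\right).
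\]
Let $\Phi=\max_if_i$. If $\|v_i\|\le4$, then $f(v_i)-\frac12\|v_i\|^2\ge-8$, while for $j\ne i$ we have $\|v_j\|\ge26$ and $f(v_j)-\frac12\|v_j\|^2\le-104$. Hence $\Phi=f_i$ on the ball $y_i+4\tau B_0$.

The function $\Phi$ is the maximum of the affine functions $\ang{a,y}-b$, where
\[
   a=y_i+\tau\sigma(m) \qquad\text{and}\qquad b=\tfrac12\|y_i\|^2+\tau\ang{\sigma(m),y_i}+\tfrac12\tau^2\|m\|^2,
\]
for all $i$ and all $\|m\|\le4$. These points $(a,b)\in\RE^d$ form a compact subset of $21B_0$. Let $K$ be the Minkowski sum of their convex hull and the vertical segment $\{0\}\times[0,\lambda]$, where $\lambda>0$ is chosen so that $K$ has diameter $50$. Then $h_K(y,-1)=\Phi(y)$. The vectors $\sigma(m)$ affinely span $\RE^n$, because $\ang{z,m}-\frac12\ang{m,Q(x)m}$ is constant in $m$ only when $z=0$ and $x=0$. So $K$ has nonempty interior.

We show that $K/50$ is the desired body. Let $P$ be any polytope within Hausdorff distance $50\eps$ of $K$. For $\|y\|\le5$,
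\[
   |h_P(y,-1)-\Phi(y)| ~\le~ 50\sqrt{26}\,\eps ~\le~ \tau^2\alpha.
\]
For each $i$, the function
\[
   g_i(v) ~=~ \tau^{-2}\left(h_P(y_i+\tau v,-1)-\ang{y_i,y_i+\tau v}+\tfrac12\|y_i\|^2\right)
\]
therefore satisfies $|g_i-f|\le\alpha$ on $4B_0$. It is a polyhedral function with one affine piece, of slope $(a-y_i)/\tau$, for each vertex $(a,b)$ of $P$. Its active set at $v$ is the vertex set of the face of $P$ with outer normal $(y_i+\tau v,-1)$. Since $\Omega\subset3B_0$, Lemma~\ref{lem:local} shows that the number of faces obtained from points $v\in\Omega$ is at least~\eqref{eq:per-copy}.

No face is obtained for two different values of $i$. Indeed, suppose that the vertex $(a,b)$ is active for $g_i$ at $v\in\Omega$. A unit step from $v$ in the direction of $a-y_i$ stays in $4B_0$. It increases $g_i$ by at least $\|a-y_i\|/\tau$ and by at most $9+2\alpha$. So $\|a-y_i\|\le10\tau$, which determines $i$. The number of faces of $P$ is thus at least the product of~\eqref{eq:per-copy} and~\eqref{eq:copies}, as claimed.
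\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A body of unit diameter whose centroid is the origin lies in $B_0$. The polytope of Theorem~\ref{thm:upper} is therefore within Hausdorff distance $\eps$ of it, which proves the upper bound. If $d$ exceeds a suitable absolute constant, the lower bound is Theorem~\ref{thm:lower} with $\delta=1/\log d$, since then $d^{-3\delta}=e^{-3}$. In the finitely many remaining dimensions it follows, after decreasing $c$, from the classical lower bound of order $1/\eps^{(d-1)/2}$ for the ball~\cite{Bro08}.
\end{proof}

\section{Conclusion and Open Problems} \label{s:conclusion}

For small $\eps$, the worst-case combinatorial complexity of an $\eps$-approximating polytope is $d^{(1/2+o(1))d}/\eps^{(d-1)/2}$. Simplicial polytopes attain this bound, so allowing arbitrary faces saves at most a factor of $(\log d)^{O(d)}$ in the worst case.

We have not determined whether any superexponential saving is possible. That is, we do not know whether $N(d,\eps)\ge(cd/\eps)^{(d-1)/2}$ for all $\eps\le c$. Our lower bound loses in two places. It extracts no information from the $k$ coordinates of $z$, and it gives up a fraction $\eta$ of the information in the other $\ell$ coordinates. Keeping these losses within $2^{O(d)}$ requires $k/\ell$ and $\eta$ to be $O(1/\log d)$, which is the source of the factor $\log^6d$. For the same reason, when $\eps$ is fixed we place the coefficient of $d\log d$ in $\log N(d,\eps)$ only between $1/2-C\eps^{1/3}$ and $1/2$.

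Our hard bodies depend on a random choice of matrices, and an explicit family would be of interest. It would suffice to construct explicitly a map $Q$ with the properties in Lemma~\ref{lem:matrices}. Finally, our upper bound is an existence result, and we have made no attempt to limit the size of the sample. It would be useful to generate the polytope in time comparable to its number of faces.

\end{document}
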